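\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\ent}[1]{\mathbf{H}[#1]}
\newcommand{\dist}[2]{\mathrm{d}[#1;#2]}
\newcommand{\KL}[2]{\mathrm{D}(#1\,\|\,#2)}

\begin{document}

\title[A short proof of Marton's conjecture]{A short proof of Marton's conjecture in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao in $\F_2^n$. It rests on one inequality between nine Ruzsa distances, and it also lowers the exponent to $5+\sqrt{15}<8.88$.
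\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the following statement. Ruzsa~\cite{ruzsa} attributes it to Katalin Marton, and it is usually called the \emph{polynomial Freiman--Ruzsa conjecture} in characteristic $2$.

\begin{conjecture}\label{conj}
There is an absolute constant $C$ such that every non-empty $A\subset\F_2^n$ with $|A+A|\leq K|A|$ lies in a union of at most $2K^C$ cosets of a subgroup $H$ with $|H|\leq|A|$.
\end{conjecture}

Ruzsa~\cite{ruzsa} proved a bound exponential in a power of $K$, and Sanders~\cite{sanders} a quasipolynomial one. Gowers, Green, Manners and Tao settled the conjecture with $C=12$ in~\cite[Theorem 1.2]{ggmt}, and treated all abelian groups of bounded torsion in~\cite{ggmt2}. Liao~\cite{liao} refined their argument to reach $C=9$. Accounts of the proof may be found in~\cite{green} and~\cite[Section 2.1]{adgg}.

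We shall prove the following, which contains the case $C=12$ because $K\geq1$.

\begin{theorem}\label{main}
One may take $C=11$ in Conjecture~\ref{conj}.
\end{theorem}

With one further ingredient from~\cite{liao}, the same proof gives $C=5+\sqrt{15}=8.872\ldots$, slightly below the smallest value known to us. This is shown in Appendix~\ref{app-constants}, on which nothing else depends.

\subsubsection*{The entropy formulation}
The entropic Ruzsa distance~\cite{ruzsa-entropy,tao} between two $\F_2^n$-valued random variables is
\[
 \dist XY\coloneqq\ent{X'+Y'}-\tfrac12\ent X-\tfrac12\ent Y,
\]
where $X',Y'$ are independent and distributed as $X,Y$. Green, Manners and Tao~\cite{gmt} showed that Conjecture~\ref{conj} can be restated in terms of this distance. We also prove that version, with the constants of~\cite[Theorem 1.8]{ggmt}. Here and below $U_A$ is a uniform random element of the set $A$.

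\begin{theorem}\label{main-entropy}
For any $\F_2^n$-valued random variables $X^0,Y^0$, some subgroup $H$ satisfies
\[
 \dist{X^0}{U_H}+\dist{Y^0}{U_H}\leq 11\,\dist{X^0}{Y^0},
\]
with neither summand exceeding $6\,\dist{X^0}{Y^0}$.
\end{theorem}

\subsubsection*{Relation to earlier proofs}
The strategy is that of~\cite{ggmt}. One chooses a pair $(X,Y)$ minimizing $\dist XY$ plus a penalty, and compares it with pairs made from sums and fibres. In~\cite{ggmt} and~\cite{liao}, four such comparisons are fed into a fibring lemma to bound two conditional mutual informations, the second in terms of the first. An `endgame' then applies the entropic Balog--Szemer\'edi--Gowers lemma to the pairs drawn from three conditioned variables, and estimates the penalty of each outcome.

The simplification comes from giving $X$ and $Y$ the \emph{same} penalty and comparing $(X,Y)$ with $(X,X)$ and $(Y,Y)$. On average this costs nothing. It makes the mixed sums and mixed fibres unnecessary, along with all but one of the endgame pairs. What remains is governed by one inequality, Lemma~\ref{nine}, which holds for every pair $(X,Y)$ and follows directly from submodularity. There is then no fibring lemma, no mutual information to estimate, and no separate Balog--Szemer\'edi--Gowers lemma. Sections~\ref{sec-distance} and~\ref{sec-penalty} below replace Sections 4--7 and Lemma A.2 of~\cite{ggmt}. We assume only textbook properties of entropy.

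Several ingredients are borrowed, although all are proved here. The main use of submodularity in Lemma~\ref{nine} is the one that drives the entropic Balog--Szemer\'edi--Gowers lemma (\cite{tao}, \cite[Lemma A.2]{ggmt}). The inequality itself is implicit in earlier work: it can be assembled from the relations in~\cite[Section 2]{liao}, and its symmetric case from~\cite[Lemmas 6.1 and 6.3]{park}. The axioms for a penalty are Liao's, as is the bound~\eqref{cost-star}. Our contribution is the diagonal comparison and the shorter route that it opens.

\subsubsection*{Notation}
Throughout, $G=\F_2^n$, and $p_X$ is the distribution of $X$. If $f[X]$ depends only on $p_X$, then $f[X|T]$ denotes the average $\sum_t p_T(t)f[(X|T=t)]$. The facts about entropy that we need are listed in Appendix~\ref{app-entropy}.

\section{Minimizing a penalized distance}\label{sec-min}

A \emph{penalty} is a real-valued, lower semicontinuous, translation-invariant function $\tau$ on the probability distributions on $G$ such that
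\begin{align}
 \tau[X+Y]&\leq\tau[X]+\tfrac12\bigl(\ent{X+Y}-\ent X\bigr),\label{pen-sum}\\
 \tau[X|T]&\leq\tau[X]+\tfrac12\bigl(\ent X-\ent{X|T}\bigr),\label{pen-cond}
\end{align}
whenever $Y$ is independent of $X$, and for every finitely supported $T$.

\begin{lemma}\label{example}
For any $G$-valued $R$, the function $\tau[X]=\dist RX$ is a penalty.
\end{lemma}
\begin{proof}
It is continuous and translation-invariant. Take $R$ independent of the other variables. Then~\eqref{pen-sum} is a rearrangement of~\eqref{kv}, and~\eqref{pen-cond} says that $\ent{R+X|T}\leq\ent{R+X}$.
\end{proof}

Fix a penalty $\tau$ and a number $0<\eta<4-\sqrt{15}$, so that $1-8\eta+\eta^2>0$. For Theorems~\ref{main} and~\ref{main-entropy} we take $\eta=\frac18$. Put
\[
 \Phi[X;Y]\coloneqq\dist XY+\eta\bigl(\tau[X]+\tau[Y]\bigr).
\]
All our results come from the next proposition.

\begin{proposition}\label{prop}
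If $(X,Y)$ minimizes $\Phi$, then $\dist XX=\dist YY=0$.
\end{proposition}

To make use of it we need a well-known fact (see~\cite{tao}).

\begin{lemma}\label{zero}
If $\dist XX=0$, then $X$ is uniform on a coset of a subgroup.
\end{lemma}
\begin{proof}
Let $\tilde X$ be an independent copy of $X$. The hypothesis says that $\ent{X+\tilde X}=\ent{X+\tilde X|\tilde X}$, so $X+\tilde X$ is independent of $\tilde X$. Hence $X+x$ has the same distribution for all $x$ in the support of $X$. That support therefore lies in one coset of the subgroup $\{g:p_{X+g}=p_X\}$, and $p_X$ is constant on this coset.
\end{proof}

\begin{corollary}\label{cor}
For any $G$-valued $X^0,Y^0$ there is a subgroup $H$ with
\[
 2\tau[U_H]\leq\eta^{-1}\min\Phi\leq\tau[X^0]+\tau[Y^0]+\eta^{-1}\dist{X^0}{Y^0}.
\]
\end{corollary}
\begin{proof}[Proof, assuming Proposition~\ref{prop}]
Pairs of distributions on $G$ form a compact set, so $\Phi$ has a minimizer $(X,Y)$. By symmetry we may suppose that $\tau[X]\leq\tau[Y]$. By Proposition~\ref{prop} and Lemma~\ref{zero}, $X$ is uniform on a coset of a subgroup $H$. Distances are non-negative, so
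\[
 2\eta\tau[U_H]=2\eta\tau[X]\leq\Phi[X;Y]\leq\Phi[X^0;Y^0].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-entropy}, assuming Proposition~\ref{prop}]
Let $k_0=\dist{X^0}{Y^0}$ and take $\tau[X]=\frac12\dist{X^0}X+\frac12\dist{Y^0}X$, which is a penalty because it is an average of two. The triangle inequality~\eqref{triangle} bounds $\dist{X^0}{X^0}$ and $\dist{Y^0}{Y^0}$ by $2k_0$, so $\tau[X^0]+\tau[Y^0]\leq3k_0$. Corollary~\ref{cor} now gives
\[
 \dist{X^0}{U_H}+\dist{Y^0}{U_H}\leq3k_0+8k_0.
\]
By~\eqref{triangle} the two summands differ by at most $k_0$, so each is at most $6k_0$.
\end{proof}

Theorem~\ref{main} follows from Corollary~\ref{cor} by counting cosets; see Appendix~\ref{app-cover}.

\section{Plan of the proof of the proposition}\label{sec-plan}

Let $X,Y$ be $G$-valued. Take $X,\tilde X,Y,\tilde Y$ to be independent, with $\tilde X$ distributed as $X$ and $\tilde Y$ as $Y$, and set
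\[
 P\coloneqq X+\tilde X,\qquad Q\coloneqq Y+\tilde Y,\qquad Z\coloneqq X+Y.
\]
For $(u,v)$ in the support of $(P,Q)$, consider the fibres
\[
 X_u\coloneqq(X|P=u),\quad Y_v\coloneqq(Y|Q=v),\quad Z_{u,v}\coloneqq(Z|P=u,Q=v).
\]
Since $(X,P)$ is independent of $(Y,Q)$, the variable $Z_{u,v}$ is distributed as a sum of independent copies of $X_u$ and $Y_v$.

We shall compare $(X,Y)$ with the pairs
\begin{equation}\label{pairs}
 (X,X),\quad(Y,Y),\quad(P,Q),\quad(X_u,Y_v),\quad(Z_{u,v},Z_{u,v}).
\end{equation}
Write $\mathbf E$ for the average over $(u,v)$ distributed as $(P,Q)$, and put
\begin{gather*}
 k\coloneqq\dist XY,\qquad\sigma\coloneqq\tfrac12\bigl(\dist XX+\dist YY\bigr),\\
 d_+\coloneqq\dist PQ,\qquad d_-\coloneqq\E\dist{X_u}{Y_v},\qquad d_*\coloneqq\E\dist{Z_{u,v}}{Z_{u,v}}.
\end{gather*}

\begin{lemma}[Nine distances]\label{nine}
For all $G$-valued $X,Y$ we have
\[
 2\sigma+3d_++3d_-+d_*\leq8k.
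\]
\end{lemma}

Counted with multiplicity there are nine distances on the left and eight on the right, so one of the pairs~\eqref{pairs} is at distance at most $\frac89k$. We prove the lemma in Section~\ref{sec-distance}. In Section~\ref{sec-penalty} we check that the gain outweighs the change in the penalty.

\subsubsection*{Two examples}
These are for orientation only. If $X$ and $Y$ are uniform on the same $m$ linearly independent vectors, then $k=\sigma=\log m-O(1)$ and $d_+=2\log m-O(1)$, so the constant $8$ is best possible. For wide discrete Gaussians on the integers, all nine distances are close to $\frac12\log2$ (compare~\cite[Section 3]{ggmt}) and the inequality fails. Its proof must therefore use the characteristic.

\section{The distance estimate}\label{sec-distance}

\begin{proof}[Proof of Lemma~\ref{nine}]
Let $S\coloneqq P+Q$. Let $Z'$ be a second sample of $Z$ given $(P,Q)$: conditionally on $(P,Q)=(u,v)$, the variables $Z$ and $Z'$ are independent copies of $Z_{u,v}$. Consider the triples
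\[
 V\coloneqq(Z,\,Z',\,S),\qquad W\coloneqq(Z+P,\,Z'+P,\,S).
\]

The pair $(Z,S)$ carries the same information as $(X+Y,\tilde X+\tilde Y)$. In characteristic $2$, the pair $(Z+P,S)$ carries the same information as $(\tilde X+Y,X+\tilde Y)$. Both pairs therefore have entropy $2\ent Z$. This remains true with $Z'$ in place of $Z$, since $(Z',P,Q)$ is distributed as $(Z,P,Q)$. By submodularity~\eqref{submod}, with $S$ as the common part,
\[
 \ent V\leq4\ent Z-\ent S,\qquad\ent W\leq4\ent Z-\ent S.
\]
Each of $V$ and $W$ determines $(Z+Z',S)$, again because the characteristic is $2$. Together they carry the same information as $(Z,Z',P,Q)$. So~\eqref{submod} gives
\[
 \ent{Z,Z',P,Q}+\ent{Z+Z',S}\leq8\ent Z-2\ent S.
\]
The first term equals $\ent{P,Q}+2\ent{Z|P,Q}$. The second is at least $\ent S+\ent{Z+Z'|P,Q}$, because $(P,Q)$ determines $S$. Hence
\begin{equation}\label{raw}
 \ent{P,Q}+3\ent S+2\ent{Z|P,Q}+\ent{Z+Z'|P,Q}\leq8\ent Z.
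\end{equation}

It remains to express this in terms of distances. Let $h\coloneqq\frac12(\ent X+\ent Y)$. The definitions of $k$, $\sigma$ and $d_+$ give
\begin{gather*}
 \ent Z=h+k,\qquad\ent{P,Q}=\ent P+\ent Q=2h+2\sigma,\\
 \ent S=h+\sigma+d_+.
\end{gather*}
Since $\ent{X,P}=2\ent X$ and $\ent{Y,Q}=2\ent Y$, the chain rule gives
\begin{equation}\label{fibre-entropy}
 \ent{X|P}+\ent{Y|Q}=2h-2\sigma.
\end{equation}
The definitions of $d_-$ and $d_*$ now give
\[
 \ent{Z|P,Q}=h-\sigma+d_-,\qquad\ent{Z+Z'|P,Q}=h-\sigma+d_-+d_*.
\]
Thus~\eqref{raw} reads $8h+2\sigma+3d_++3d_-+d_*\leq8h+8k$.
\end{proof}

\section{The penalty estimate}\label{sec-penalty}

Keep the notation above, and let $t\coloneqq\tau[X]+\tau[Y]$. Applying~\eqref{pen-sum} to the sums, and~\eqref{pen-cond} and~\eqref{fibre-entropy} to the fibres, we get
\begin{equation}\label{cost}
 \tau[P]+\tau[Q]\leq t+\sigma,\qquad\E\bigl(\tau[X_u]+\tau[Y_v]\bigr)\leq t+\sigma.
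\end{equation}
Next apply~\eqref{pen-sum} to independent copies of $X_u$ and $Y_v$, in both orders, and add. This gives $2\tau[Z_{u,v}]\leq\tau[X_u]+\tau[Y_v]+\dist{X_u}{Y_v}$, and so
\begin{equation}\label{cost-star}
 2\,\E\tau[Z_{u,v}]\leq t+\sigma+d_-.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}]
By minimality, $\Phi$ is at least $k+\eta t$ at each of the pairs~\eqref{pairs}. Its mean over $(X,X)$ and $(Y,Y)$ is exactly $\sigma+\eta t$, so $k\leq\sigma$. For the other three pairs, we average over $(u,v)$ and use~\eqref{cost} and~\eqref{cost-star} to obtain
\begin{equation}\label{compare}
 k\leq d_++\eta\sigma,\qquad k\leq d_-+\eta\sigma,\qquad k\leq d_*+\eta d_-+\eta\sigma.
\end{equation}
Add these with weights $3$, $3-\eta$ and $1$, and apply Lemma~\ref{nine}:
\begin{equation}\label{weighted}
 (7-\eta)(k-\eta\sigma)\leq3d_++3d_-+d_*\leq8k-2\sigma.
\end{equation}
Rearranging, and using $k\leq\sigma$, we find that
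\[
 (2-7\eta+\eta^2)\sigma\leq(1+\eta)k\leq(1+\eta)\sigma.
\]
Thus $(1-8\eta+\eta^2)\sigma\leq0$. The coefficient is positive (it is $\frac1{64}$ when $\eta=\frac18$) and distances are non-negative, so $\dist XX=\dist YY=0$.
\end{proof}

\appendix

\section{Facts about entropy}\label{app-entropy}

We use the following properties of the Shannon entropy of finitely supported random variables; see~\cite[Chapter 2]{cover-thomas}. First,
\begin{equation}\label{range}
 -\log\max_x p_X(x)\leq\ent X\leq\log|\operatorname{supp}X|.
\end{equation}
Second, there is the chain rule $\ent{X,T}=\ent T+\ent{X|T}$. Third, conditioning on more variables cannot increase entropy, and $\ent{X|T}=\ent X$ exactly when $X$ and $T$ are independent. These imply that $\ent{V,W|T}\leq\ent{V|T}+\ent{W|T}$, and hence \emph{submodularity}: if each of $V$ and $W$ determines $T$, then
\begin{equation}\label{submod}
 \ent{V,W}+\ent T\leq\ent V+\ent W.
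\end{equation}

Now let $R,X,Y$ be independent and $G$-valued. We have $\ent{X+Y}\geq\ent{X+Y|Y}=\ent X$, and likewise $\ent{X+Y}\geq\ent Y$, so $\dist XY\geq0$. Taking $V=(R+X,Y)$, $W=(R,X+Y)$ and $T=R+X+Y$ in~\eqref{submod}, and cancelling $\ent R+\ent Y$, gives the inequality of Kaimanovich--Vershik~\cite{kv} and Madiman~\cite{madiman},
\begin{equation}\label{kv}
 \ent{R+X+Y}+\ent X\leq\ent{R+X}+\ent{X+Y}.
\end{equation}
Since $\ent{R+Y}\leq\ent{R+X+Y}$, this implies Ruzsa's triangle inequality
\begin{equation}\label{triangle}
 \dist RY\leq\dist RX+\dist XY.
\end{equation}

\section{From entropy to covering}\label{app-cover}

This deduction follows~\cite[Appendix B]{ggmt} and~\cite[Section 4]{liao}, with a direct count in place of Ruzsa's covering lemma. Let $A$ and $K$ be as in Conjecture~\ref{conj}. For a subgroup $H$, write $M_H\coloneqq\max_x|A\cap(H+x)|$.

\begin{lemma}\label{cover}
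If $|A||H|\leq LM_H^2$, then $A$ is covered by at most $2KL$ cosets of a subgroup of size at most $|A|$.
\end{lemma}
\begin{proof}
The ratios $|A|/M_H$ and $|H|/M_H$ are at least $1$ and their product is at most $L$, so each is at most $L$. Let $B$ be an intersection of $A$ with a coset of $H$ such that $|B|=M_H$. Suppose that $A$ meets $N$ cosets of $H$, and pick one element of $A$ in each. The translates of $B$ by these elements lie in $A+A$ and in distinct cosets, so $N\leq K|A|/M_H\leq KL$.

This suffices if $|H|\leq|A|$. Otherwise choose a subgroup $H'\leq H$ with $|A|/2<|H'|\leq|A|$. The number of its cosets that meet $A$ is at most $N|H|/|H'|\leq2K|H|/M_H\leq2KL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{range}, $\dist{U_A}{U_A}\leq\log K$. Apply Corollary~\ref{cor} with $\tau[X]=\dist{U_A}X$, $X^0=Y^0=U_A$ and $\eta=\frac18$. It gives a subgroup $H$ with $2\,\dist{U_A}{U_H}\leq10\log K$. A sum of independent copies of $U_A$ and $U_H$ takes each value with probability at most $M_H/(|A||H|)$, so by~\eqref{range}
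\[
 \log\frac{|A||H|}{M_H^2}\leq2\,\dist{U_A}{U_H}\leq10\log K.
\]
Now use Lemma~\ref{cover} with $L=K^{10}$.
\end{proof}

\section{Smaller constants}\label{app-constants}

\begin{theorem}
One may take $C=5+\sqrt{15}$ in Conjecture~\ref{conj}.
\end{theorem}
\begin{proof}
We use the penalty introduced by Liao~\cite[Section 4]{liao}. Write $\KL pq=\sum_xp(x)\log(p(x)/q(x))\in[0,\infty]$ for relative entropy, and set
\[
 \rho[X]\coloneqq\min_\mu\KL{p_X}{p_{U_A}*\mu},\qquad
 \tau[X]\coloneqq\rho[X]+\tfrac12\bigl(\ent X-\log|A|\bigr),
\]
where $\mu$ ranges over the distributions on $G$. These form a compact set and relative entropy is jointly lower semicontinuous, so the minimum is attained and $\rho$ is lower semicontinuous. It is finite (take $\mu$ uniform) and translation-invariant (translate $\mu$).

Let $q=p_{U_A}*\mu$ attain the minimum for $X$. The data processing inequality $\KL{p_X*p_Y}{q*p_Y}\leq\KL{p_X}q$ gives $\rho[X+Y]\leq\rho[X]$ for independent $X,Y$, which is~\eqref{pen-sum}. The identity
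\[
 \sum_tp_T(t)\,\KL{p_{(X|T=t)}}q=\KL{p_X}q+\ent X-\ent{X|T}
\]
gives $\rho[X|T]\leq\rho[X]+\ent X-\ent{X|T}$, which is~\eqref{pen-cond}. So $\tau$ is a penalty. Taking $\mu$ to be the point mass at $0$ shows that $\tau[U_A]=0$.

For a subgroup $H$, every $q=p_{U_A}*\mu$ has $q(H)\leq M_H/|A|$, and Jensen's inequality gives $\KL{p_{U_H}}q\geq-\log q(H)$. Hence $2\tau[U_H]\geq\log(|A||H|/M_H^2)$. By Corollary~\ref{cor} with $X^0=Y^0=U_A$,
\[
 \min_H\frac{|A||H|}{M_H^2}\leq K^{1/\eta}.
\]
Let $\eta$ increase to $4-\sqrt{15}$, and apply Lemma~\ref{cover} with $L=K^{4+\sqrt{15}}$.
\end{proof}

\begin{remark}
Liao also replaced $11$ by $10$ in Theorem~\ref{main-entropy}, and this too can be recovered. Take $\tau$ and $\eta=\frac18$ as in our proof of that theorem. Use the notation of Sections~\ref{sec-plan} and~\ref{sec-penalty} for the pair $(X^0,Y^0)$, so that $t=k+\sigma$, and write $\min\Phi=m+\eta t$. Then $m\leq k$, and~\eqref{compare} and~\eqref{weighted} hold with $m$ in place of $k$ on the left. The latter gives $55m\leq55k-9(\sigma-k)$. Using the first bound on $m$ when $\sigma\leq k$ and the second when $\sigma>k$, we get $8m\leq9k-\sigma$. Corollary~\ref{cor} then gives $2\tau[U_H]\leq t+8m\leq10k$.
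\end{remark}

\begin{thebibliography}{99}

\bibitem{adgg} S.~Arunachalam, A.~Dutt, S.~Grewal and A.~Gupte, \emph{Marton's conjecture in polynomial time}, preprint, arXiv:2609.20771.

\bibitem{cover-thomas} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem{ggmt} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. (2) \textbf{201} (2025), no.~2, 515--549; arXiv:2311.05762.

\bibitem{ggmt2} \bysame, \emph{Marton's conjecture in abelian groups with bounded torsion}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{35} (2026), no.~1, 1--33.

\bibitem{green} B.~Green, \emph{Additive combinatorics}, lecture notes for course C3.10, University of Oxford, 2024--25.

\bibitem{gmt} B.~Green, F.~Manners and T.~Tao, \emph{Sumsets and entropy revisited}, arXiv:2306.13403.

\bibitem{kv} V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), no.~3, 457--490.

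\bibitem{liao} J.-J.~Liao, \emph{Improved exponent for Marton's conjecture in $\F_2^n$}, preprint, arXiv:2404.09639.

\bibitem{madiman} M.~Madiman, \emph{On the entropy of sums}, IEEE Information Theory Workshop, 2008, 303--307.

\bibitem{park} J.~Park, \emph{Dimension-free exponential entropy quotients over $\F_2$}, preprint, arXiv:2610.38525.

\bibitem{ruzsa} I.~Z.~Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque \textbf{258} (1999), 323--326.

\bibitem{ruzsa-entropy} \bysame, \emph{Sumsets and entropy}, Random Structures Algorithms \textbf{34} (2009), 1--10.

\bibitem{sanders} T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), no.~3, 627--655.

\bibitem{tao} T.~Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. \textbf{19} (2010), no.~4, 603--639.

\end{thebibliography}
\end{document}
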